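# Singularities of Colombeau waves at a curved interface: reflection, refraction, glancing and ghost echoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the wave equation in any dimension with a speed that jumps across a smooth hypersurface. If the regularized speed crosses the jump monotonically, we prove that the $\mathcal G^\infty$-wave front set of every Colombeau solution is a union of generalized broken rays. There is no restriction on the size of the jump or on the order of tangency of the rays. We also prove lower bounds, which for two half-spaces determine the singular support exactly, head wave included. Monotonicity cannot be dropped: in dimension at least two, Colombeau's canonical embedding of the speed produces a continuum of echoes that the classical solution does not have.

## 1. Introduction

### 1.1 The problem and previous results

A Colombeau generalized function $U\in\mathcal G$ is represented by a *moderate* net $(u_\varepsilon)$ of smooth functions: each derivative is locally $O(\varepsilon^{-M})$ for some $M$. Nets whose derivatives are all locally $O(\varepsilon^\infty)$ represent zero. One calls $U$ *$\mathcal G^\infty$-regular* where a single $M$ serves for all derivatives. We study

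$$P_\varepsilon u_\varepsilon:=\rho_\varepsilon(X)\,\partial_t^2u_\varepsilon-\operatorname{div}\big(a_\varepsilon(X)\nabla u_\varepsilon\big)=0,\qquad X\in\mathbb R^d, \tag{1}$$

where $\rho_\varepsilon,a_\varepsilon$ regularize discontinuous coefficients. This includes $\partial_t^2-c^2\Delta$ and $\partial_t^2-\operatorname{div}(c^2\nabla)$.

Motivated by seismology, Deguchi and Oberguggenberger [DO1] asked whether the singularities of such waves can be read off from the asymptotics in $\varepsilon$. For a space-dependent jump, their Theorem 4.1 is the best result I know. It determines the singular support when $d=1$, the speed takes two constant values with $\sqrt{c_0/c_1}+\sqrt{c_1/c_0}<4$, and the datum is a delta function. Their results for $d>1$ concern radial solutions and speeds depending only on time; see also [DHO] and the summary in [DO2]. The generalized microlocal calculus [GH, GO] relies on smoothness or slow-scale bounds in the space variables, which exclude a jump mollified at scale $\varepsilon$.

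There is a classical theory for a fixed sharp interface [T, Ha, M2] and for continuous conormal coefficients [dHUV, GW]. It gives no estimates uniform in $\varepsilon$. Interfaces that shrink with the wavelength were studied by Nier [N] and Miller [M1] using semiclassical measures. Such measures record the leading-order energy, whereas $\mathcal G^\infty$-regularity requires estimates to all orders. These estimates must hold for wavelengths larger than, comparable to, and smaller than $\varepsilon$.

### 1.2 Setting

Let $Y\subset\mathbb R^d$ be a closed embedded smooth hypersurface, not necessarily compact or connected. Let $\rho,a$ be bounded above and below by positive constants, smooth off $Y$, and smooth up to $Y$ from each side. Put $n=\rho/a=c^{-2}$. Assume that at each point of $Y$ the two limits of $n$ differ, and call them $n_-<n_+$.

Near $Y$ we use normal coordinates $(x,y)$, where the signed distance $x$ is positive on the slow side $n_+$. The variables dual to $(t,x,y)$ are $(\tau,\xi,\eta)$. We write $z=(t,y)$ and $\zeta=(\tau,\eta)$, and measure $|\eta|$ in the metric induced on the level sets of $x$.

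The functions $\rho_\varepsilon,a_\varepsilon$ are smooth, with uniform positive upper and lower bounds. For $b=\rho,a$ we assume:

* **(R1)** $b_\varepsilon-b=O(\varepsilon)$ in $C^\infty(\mathbb R^d\setminus Y)$.
* **(R2)** Near each point of $Y$, $b_\varepsilon(x,y)=B(x/\varepsilon,x,y,\varepsilon)$, where $B(s,x,y,\varepsilon)$ is smooth up to $\varepsilon=0$ and $\partial_sB=0$ for $|s|\ge L$.

The *profile* $N(s,y)=\lim_{\varepsilon\to0}(\rho_\varepsilon/a_\varepsilon)(\varepsilon s,y)$ runs from $n_-(y)$ to $n_+(y)$. The monotonicity condition is:

* **(M)** $\partial_sN\ge0$, and $\partial_sN>0$ wherever $n_-<N<n_+$.

These conditions hold if $\rho$ and $a$ are convolved with $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$, where $0\le\varphi\in C_c^\infty$, $\int\varphi=1$, and $\{\varphi>0\}$ is connected. Indeed, $(x(X)-x(X-\varepsilon Z))/\varepsilon$ is smooth up to $\varepsilon=0$ and is a submersion in $Z$, which gives (R2). Moreover, $N$ is a Möbius function of $\Phi(s)=\int_{Z\cdot\nabla x<s}\varphi(Z)\,dZ$, and $\{\Phi'>0\}$ is an interval. The same reasoning covers the regularization $\rho_\varepsilon=(c*\varphi_\varepsilon)^{-2}$, $a_\varepsilon=1$ used in [DO1].

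**Wave front set.** Off $Y$ we use the usual $\mathcal G^\infty$-wave front set [NPS]. A nonzero covector is not in $\operatorname{WF}(U)$ if there are a cutoff $\chi$ equal to $1$ near its base point, a conic neighbourhood $\Gamma$ of its direction, and a number $M$ such that, for all $k$,

$$|\widehat{\chi u_\varepsilon}(\omega)|\le C_k\,\varepsilon^{-M}\langle\omega\rangle^{-k}\qquad(\omega\in\Gamma,\ \varepsilon<\varepsilon_k). \tag{2}$$

Over $Y$ we proceed as for boundary problems. We use covectors $(z,\zeta)\in T^*(\mathbb R\times Y)\setminus0$, take the Fourier transform in (2) in $z$ only, and replace the absolute value by the $H^1(dx)$ norm.

**Rays.** Put $q_\pm=n_\pm(y)\tau^2-|\eta|^2$ on $T^*(\mathbb R\times Y)$. Let $\Sigma$ consist of the nonzero characteristic covectors off $Y$ and the points of $T^*(\mathbb R\times Y)\setminus0$ with $q_+\ge0$. Near $Y$ we embed $\Sigma$ by the coordinates $(x,\sigma,z,\zeta)$, where $\sigma=x\xi$ off $Y$ and $x=\sigma=0$ over $Y$.

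A point over $Y$ is *glancing* if $q_+=0$ or $q_-=0$. Its *gliding vector* is $V=H_{q_\pm}/(2n_\pm\tau)$, with the corresponding sign, where $H$ denotes the Hamilton field.

A *ray* is a locally Lipschitz curve in $\Sigma$, parametrized by $t$, with two properties:

* off $Y$ it is a null bicharacteristic;
* for almost every $t$ at which it lies over $Y$, it is glancing and has velocity $V$.

Continuity of $\zeta$ along a ray is the law of reflection and Snell's law. These rays are the analogues of the generalized broken bicharacteristics in [V, dHUV, GW].

### 1.3 Results

**Theorem 1 (propagation).** *Assume (R1), (R2) and (M). Let $J$ be an open interval and let $U\in\mathcal G(J\times\mathbb R^d)$ solve (1) in $\mathcal G$. Then $\operatorname{WF}(U)\subset\Sigma$. Every point of $\operatorname{WF}(U)$ lies on a ray that is defined on all of $J$ and contained in $\operatorname{WF}(U)$.*

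Now let $u_1\in\mathcal E'(\mathbb R^d\setminus Y)$ and $\psi\in C_c^\infty$ with $\int\psi=1$. Let $U$ be the class of the solutions of (1) with

$$u_\varepsilon(0)=0,\qquad \partial_tu_\varepsilon(0)=u_1*\psi_\varepsilon. \tag{3}$$

This net is moderate by energy estimates and elliptic regularity, as in [DO1, Theorem 3.1].

Let $A=-\rho^{-1}\operatorname{div}a\nabla$, self-adjoint on $L^2(\rho\,dX)$. By interior regularity and duality, $u_1\in(1+A)^kL^2$ for some $k$. The classical solution of the transmission problem is $u_{\rm cl}=A^{-1/2}\sin(tA^{1/2})u_1$. It is obtained by applying $(1-\partial_t^2)^k$ to a finite-energy solution.

Let $\mathcal F$ be the union of the rays that start at $t=0$ over $\operatorname{WF}(u_1)$. Let $\mathcal F_1\subset\mathcal F$ be the set of points reached by exactly one such ray segment, where in addition:

* the segment has no glancing point;
* at each of its reflections with $q_->0$, one has $a_+\sqrt{q_+}\ne a_-\sqrt{q_-}$.

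The second condition excludes the Brewster angle. It is automatic when $a$ is continuous.

**Theorem 2 (detection).** *Assume (R1), (R2) and (M). Over $\{t>0,\ X\notin Y\}$,*

$$\overline{\mathcal F_1}\subset\operatorname{WF}(u_{\rm cl})\subset\operatorname{WF}(U)\subset\mathcal F .$$

**Corollary 3 (two half-spaces).** *Suppose in addition that $Y=\{x=0\}$ is a hyperplane, $a=1$, $\rho=n_\pm$ is constant on each side, and $u_1=\delta_{(x_0,0)}$. Then, in $\{t>0,\ x\neq0\}$,*

$$\operatorname{sing\,supp}_{\mathcal G^\infty}U=\operatorname{sing\,supp}u_{\rm cl}.$$

*This set consists of the direct, reflected and refracted fronts and, if $d\ge2$ and $x_0>0$, the head wave*

$$t=\sqrt{n_-}\,|y|+\sqrt{n_+-n_-}\,(x+x_0),\qquad |y|\ge(x+x_0)\sqrt{\tfrac{n_-}{n_+-n_-}},\qquad x>0. \tag{4}$$

For $d=1$, this removes the restriction on the jump from the description in [DO1] of the singularities off the interface.

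**Theorem 4 (ghost echoes).** *Let $d\ge2$, $a_\varepsilon=1$ and $\rho_\varepsilon=N(x/\varepsilon)$, where $N>0$, $N'\in\mathcal S(\mathbb R)$, $N(\pm\infty)=n_\pm$ and $0<n_-<n_+$. Suppose that there are $s_*<s_2$ and $\nu>0$ with*

$$N(s_2)<N(s_*)=\nu^2\in(n_-,n_+). \tag{5}$$

*Let $U$ solve (1), (3) with $u_1=\delta_{(1,0)}$ and $\psi$ radial. Put $t_\nu=n_+/\sqrt{n_+-\nu^2}$. Then for **every** $t_1>3t_\nu$, the set $\operatorname{WF}(U)$ contains a point with*

$$t=t_1,\qquad x=2,\qquad \tau=-1,\qquad \eta=(\nu,0,\dots,0).$$

*Moreover, $U$ has singular points in $\{t>0,\ x>0\}$ near which $u_{\rm cl}$ is smooth.*

The rays from the source with this $(\tau,\eta)$ cross $x=2$ at only two positive times, $t_\nu$ and $3t_\nu$. So the generalized solution has an additional echo with every positive delay.

Colombeau's canonical embedding uses a mollifier $\varphi\in\mathcal S$ of integral one whose higher moments all vanish. We show in §6 that (5) holds for every real even such $\varphi$ for which the embedded speed $c*\varphi_\varepsilon$ is positive.

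The question of [DO1] therefore has a positive answer for regularizations satisfying (M). For the canonically embedded speed in dimension $d\ge2$, the generalized singular support can be strictly larger than the classical one. For curved $Y$, I do not claim that every gliding ray carries a singularity.

The proof of Theorem 1 uses the commutator scheme of Melrose and Sjöstrand [MS]; see also [Hö, Ch. 24] and [V]. The new ingredients are a reduction to polynomially thin layers (Lemma 5), an estimate in the layer that is uniform in the ratio of width to wavelength (Lemma 7), and a tangential commutant that handles all types of interface points (Proposition 8). We use the standard semiclassical calculus [Z] freely.

## 2. Reduction to a semiclassical problem

Fix an open set $\Omega\Subset J\times\mathbb R^d$. Multiplying $U$ by a power of $\varepsilon$, we may assume $\|u_\varepsilon\|_{C^2(\Omega)}=O(\varepsilon)$. If (2) holds for all $k$, a weighted geometric mean with this bound shows that it holds for all $k$ with $M=0$.

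Call a sequence $(\varepsilon_j,h_j)\to(0,0)$ *admissible* if $\varepsilon_j\le h_j^\kappa$ for some $\kappa\in(0,1]$. We drop the index $j$, write $u=u_{\varepsilon_j}$, and always take $j$ large.

Near $Y$, let $\alpha$ be $a_\varepsilon$ times the volume density of the coordinates $(x,y)$. Put

$$v=\alpha h\partial_xu,\qquad q=(\rho_\varepsilon/a_\varepsilon)\tau^2-|\eta|^2 .$$

With a prime denoting $\partial_x$, equation (1) becomes

$$hu'=\alpha^{-1}v,\qquad hv'=-Ru . \tag{6}$$

Here $R=R(x)$ is a symmetric semiclassical differential operator in $z$ with principal symbol $\alpha q$.

A *symbol* will be a function of $(x,z,\zeta)$, possibly depending on $j$, whose $(z,\zeta)$-derivatives are bounded on compact sets uniformly in $x$ and $j$. By (R2), $\alpha^{\pm1}$ and $q$ are symbols. We write $\operatorname{Op}$ for semiclassical Weyl quantization in $z$, with $x$ as a parameter. Norms and inner products are those of $L^2(dz)$, linear in the first entry.

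We cut $u,v$ off outside a coordinate patch and microlocalize to compact subsets of $\{\zeta\ne0\}$ over its interior. The cutoff and the negligible right side of (1) then contribute $O(h^\infty)$, uniformly in $x$. We omit such terms.

Say that $(u,v)=O(h^m)$ on an open set $W$ if $\operatorname{Op}(b)u$ and $\operatorname{Op}(b)v$ are $O(h^m)$ in $L^2(dx\,dz)$ for all symbols $b$ supported in a fixed compact subset of $W$. This is a local property, and it can be tested with one elliptic $b$. Let $\Lambda$ be the set of $(x,z,\zeta)$, $\zeta\ne0$, having no neighbourhood on which $(u,v)=O(h^\infty)$.

Define $F$ to be the semiclassical wave front set of $u$ at finite nonzero frequencies off $Y$, and $\Lambda\cap\{x=0\}$ over $Y$. Off $Y$ the coefficients converge in $C^\infty$. Elliptic regularity and Hörmander's propagation theorem therefore give two facts:

* Off $Y$, the set $F$ is a union of null bicharacteristics.
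* $\Lambda\cap\{x\neq0\}$ is the projection of this part of $F$, because the equation is elliptic for large $|\xi|$.

**Lemma 5.** *A point over $\Omega$ lies outside $\operatorname{WF}(U)$ if and only if it has a neighbourhood that, for every admissible sequence, is disjoint from $F$ (for points off $Y$) or from $\Lambda$ (for points over $Y$).*

*Proof.* Necessity follows from (2) with $M=0$.

Conversely, suppose that such a neighbourhood exists. Then there are a cutoff $\chi$ and a compact neighbourhood $K\not\ni0$ of the frequency such that, for every admissible sequence, $\widehat{\chi u_{\varepsilon_j}}(\omega/h_j)=O(h_j^\infty)$ uniformly for $\omega\in K$. Over $Y$ this is meant in $H^1(dx)$.

If (2) with $M=0$ fails for some $k$ on the cone generated by $K$, there are $\varepsilon_j\to0$, $h_j\le1$ and $\omega_j\in K$ with

$$jh_j^k\le|\widehat{\chi u_{\varepsilon_j}}(\omega_j/h_j)|\le C\min\big(1,\ \varepsilon_j^{-M'}h_j^{k+1}\big).$$

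The second inequality holds for some $M'\ge1$ by moderateness. Hence $h_j\to0$ and, eventually, $\varepsilon_j^{M'}\le h_j$. So the sequence is admissible, a contradiction. ∎

## 3. Estimates at the interface

Fix an admissible sequence and a point $p_0=(0,z_0,\zeta_0)$ with $\zeta_0\ne0$. By complex conjugation we may assume $\tau_0\le0$. In this section $q_\pm$ denote the values at $p_0$.

Call the side $\pm$ *hyperbolic* if $q_\pm>0$. Such a side has one *incoming half-ray*: the short bicharacteristic that arrives at $p_0$ with $\xi=\mp\sqrt{q_\pm}$. Let $I_1$ be the union of the half-lines $\{\pm x>L\varepsilon\}$ over the hyperbolic sides, and let $I_0=\mathbb R\setminus I_1$.

Let $B_\delta$ be the ball of radius $\delta$ about $p_0$ in the variables $(x,z,\zeta)$. The function

$$Q(s)=N(s,y_0)\tau_0^2-|\eta_0|^2$$

is nondecreasing from $q_-$ to $q_+$. By (R2),

$$|q-Q(x/\varepsilon)|\le C_0\delta\quad\text{on }B_\delta. \tag{7}$$

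Positive constants $c_0,C_0$ are independent of $\delta$ and of the cutoffs. Constants $c,C$ may depend on anything except $j$. The letter $\mathcal O$ denotes functions of $x$ that are bounded in $L^1$, uniformly in $j$.

In the next two lemmas, assume that $(u,v)=O(h^m)$ on an open set $W\subset B_\delta$. Let $b$ be real, compactly supported in $W$ and Lipschitz in $x$, with $b$ and $b'$ symbols. Put

$$f=h^{-m}\operatorname{Op}(b)u,\qquad g=h^{-m}\operatorname{Op}(b)v,\qquad e(x)=\|f(x)\|^2+\|g(x)\|^2 .$$

Commuting $\operatorname{Op}(b)$ through (6) gives

$$hf'=\alpha^{-1}g+hr_1,\qquad hg'=-Rf+hr_2, \tag{8}$$

where $f,g,r_1,r_2$ are bounded in $L^2(dx\,dz)$. No $x$-derivative of a coefficient occurs in this computation.

The functions $f,g$ are microlocalized in a compact subset of $W$. By the sharp Gårding inequality, an inequality between real symbols on an $x$-slice of $W$ gives the same inequality between their quadratic forms on $f(x)$ or $g(x)$, up to $O(h)e(x)$.

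**Lemma 6 (outgoing flux).** *Suppose that the side $\pm$ is hyperbolic and that its incoming half-ray is disjoint from $F$. Then, for small $\delta$,*

$$\pm\int_{\pm x>L\varepsilon}\operatorname{Im}\langle g,f\rangle\,dx\ \ge\ c_0\int_{\pm x>L\varepsilon}e\,dx-Ch .$$

*Proof.* On $\pm x\ge L\varepsilon$ the coefficients are smooth in $(x,y,\varepsilon)$, so the usual factorization [T] applies uniformly. Since $q\neq0$, we can solve

$$G\alpha^{-1}G-ihG'=R$$

near $p_0$, order by order in $h$ and modulo $O(h^\infty)$, for a tangential operator $G$ with principal symbol $\pm\alpha\sqrt q$. By (6), the function $k=v-iGu$ then satisfies $(hD_x+G\alpha^{-1})k=O(h^\infty)$ microlocally.

The characteristic set of this equation is the incoming branch $\xi=\mp\sqrt q$. Consider a point of the incoming half-ray at a small fixed distance from $Y$. Near its projection to $(x,z,\zeta)$ we have $k=O(h^\infty)$: by hypothesis on the incoming branch, and by ellipticity for the other values of $\xi$. Egorov's theorem for this evolution equation in $x$ carries the estimate to $\{\pm x\ge L\varepsilon\}$ in a fixed neighbourhood of $p_0$.

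Thus $g=iGf+O(h)$ in $L^2(\{\pm x>L\varepsilon\})$. The claim follows from Gårding's inequality. ∎

**Lemma 7 (the layer).** *Let $\delta$ be small. If $p_0$ is not glancing, then*

$$\int_{I_0}e\,dx\le Ch^\kappa. \tag{9}$$

*If $p_0$ is glancing, then*

$$\int_{I_0}\big(\|g\|^2+|Q(x/\varepsilon)|\,\|f\|^2\big)dx\le C_0\delta\int_{I_0}\|f\|^2dx+Ch^\kappa. \tag{10}$$

*Proof.* Put $\widetilde R=\frac12(\alpha R+R\alpha)$, which has principal symbol $\alpha^2q$. Put

$$E=\|g\|^2+\langle\widetilde Rf,f\rangle,\qquad \mathcal M(x)=\int_{-\infty}^xe .$$

Equation (8) gives

$$h\,(\operatorname{Re}\langle f,g\rangle)'=\langle\alpha^{-1}g,g\rangle-\langle Rf,f\rangle+h\mathcal O, \tag{11}$$

$$E'=\langle\widetilde R'f,f\rangle+\mathcal O. \tag{12}$$

In (12), the terms of order $h^{-1}$ add up to $2h^{-1}\operatorname{Re}\langle(\alpha^{-1}\widetilde R-R)f,g\rangle$. This is $\mathcal O$, because $\alpha^{-1}\widetilde R-R=\frac12\alpha^{-1}[R,\alpha]$.

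We record two consequences, in which $x^*$ may depend on $j$.

**(H)** *If $q\ge c$ on $B_\delta\cap\{x\ge x^*\}$, then $e\le C$ for $x\ge x^*$.*

Indeed, $E$ is comparable to $e$ there, and (R2) gives $|E'|\le C(1+\varepsilon^{-1}1_{|x|\le L\varepsilon})E+\mathcal O$. The coefficient of $E$ has bounded integral over $|x|\le\delta$, and $E=0$ for $|x|\ge\delta$. Apply Gronwall's inequality.

**(E)** *If $q\le-c$ on $B_\delta\cap\{x\le x^*\}$, then $\mathcal M(x)\le Ch(1+e(x))$ for $x\le x^*$.*

This follows by integrating (11).

There are five cases.

*Case 1: $q_+<0$.* Use (E) at $x=\delta$, where $e=0$.

*Case 2: $q_->0$.* Use (H). Here $I_0$ has length $2L\varepsilon$.

*Case 3: $q_-<0<q_+$.* By (M), $Q$ has a single zero $s_0$, and $Q'(s_0)>0$. Let $\alpha_0(s)=\lim\alpha(\varepsilon s,y_0)$ and $\vartheta(s)=1+s-s_0$. Choose $r\in(0,\frac14)$ so small that

$$\frac{d}{ds}\big(\vartheta\alpha_0^2Q\big)>0\quad\text{on }[s_0-3r,s_0+r]\subset(-L,L).$$

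Put $x_k=\varepsilon(s_0+kr)$. For small $\delta$, (E) applies with $x^*=x_{-1}$ and (H) applies with $x^*=x_1$. So it suffices to show $\mathcal M(x_1)\le C(\varepsilon+h)$.

On $[x_{-3},x_1]$, the symbol of $\varepsilon\,\partial_x(\vartheta(x/\varepsilon)\widetilde R)$ equals $\frac d{ds}(\vartheta\alpha_0^2Q)+O(\delta)$. It is therefore bounded below by a positive constant. By (12),

$$(\vartheta E)'=\varepsilon^{-1}\|g\|^2+\langle(\vartheta\widetilde R)'f,f\rangle+\mathcal O\ \ge\ c\,\varepsilon^{-1}e+\mathcal O .$$

Since $e(x_1)\le C$, integration gives $\mathcal M(x_1)-\mathcal M(x)\le C\varepsilon(1+e(x))$ for $x\in[x_{-3},x_{-2}]$. Average this over $[x_{-3},x_{-2}]$, and average (E) over $[x_{-2},x_{-1}]$. We obtain

$$\mathcal M(x_1)\le C\varepsilon+C\mathcal M(x_{-2}),\qquad \mathcal M(x_{-2})\le Ch+C\frac h\varepsilon\mathcal M(x_1).$$

Hence $\mathcal M(x_1)\le C(\varepsilon+h)+C_1(h/\varepsilon)\mathcal M(x_1)$. If $\varepsilon\ge2C_1h$, the last term is absorbed.

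If $\varepsilon<2C_1h$, the interval $[x_{-1},x_1]$ has length $O(h)$. By (8), $|e'|\le Ch^{-1}e+\mathcal O$, so $e\le C$ on this interval. Now (E) at $x_{-1}$ gives the required bound.

*Case 4: $q_+=0$.* Here $I_0=\mathbb R$ and $Q\le0$. By (7), $-\alpha q\ge c_0|Q|-C_0\delta$. Integrating (11) over $\mathbb R$ gives (10).

*Case 5: $q_-=0$.* Here $I_0=(-\infty,L\varepsilon]$ and $Q\ge0$. With $C_0$ as in (7), the set $\{x:Q(x/\varepsilon)\ge2C_0\delta\}$ is a half-line with endpoint in $[-L\varepsilon,L\varepsilon]$. Statement (H) applies on this half-line. Therefore $e(L\varepsilon)\le C$ and

$$\int_{I_0}Q\|f\|^2\le2C_0\delta\int_{I_0}\|f\|^2+C\varepsilon .$$

Integrating (11) over $I_0$ gives $\int_{I_0}\|g\|^2\le C_0\int_{I_0}(Q+\delta)\|f\|^2+Ch$. These two bounds prove (10). ∎

At a glancing point $p_0$, regard its gliding vector $V$ as a constant vector in $(x,z,\zeta)$-space. It has $t$-component $1$ and $x$-component $0$. For a nearby point $p$, write $T=t-t_0$ and $w=p-p_0-TV$.

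**Proposition 8.** *Suppose that every incoming half-ray at $p_0$ is disjoint from $F$. If $p_0$ is glancing, suppose also that, for some $\gamma\in(0,1)$ and $T_0>0$,*

$$\Lambda\cap\{-T_0<T<0,\ |w|\le2\gamma|T|\}=\emptyset. \tag{13}$$

*Then $p_0\notin\Lambda$.*

*Proof.* **The commutant.** Let $\ell(x)=|x|$ on the hyperbolic sides, and $\ell(x)=0$ on the other sides. Put $\phi=\phi_0+K\ell(x)$, where $K>0$ is chosen below.

If $p_0$ is not glancing, take

$$\phi_0=|p-p_0|^2,\qquad W=\{\phi<r\},\qquad\chi_1=1,\qquad\gamma=1 .$$

If $p_0$ is glancing, take

$$\phi_0=T+\frac{|w|^2}{\gamma^2r},\qquad W=\{\phi<r,\ T>-2r\},$$

and a smooth function $\chi_1(T)$ equal to $0$ for $T\le-3r/2$ and to $1$ for $T\ge-r$. In this case $V\phi=1$. On $W$ we have $|T|<2r$ and $|w|<2\gamma r$. So by (13), the set $W\cap\{T\le-r\}$ misses $\Lambda$ when $r$ is small.

In both cases $p_0\in W\subset B_\delta$, where $\delta\to0$ as $r\to0$. Also $|\nabla\phi_0|\le C_0/\gamma$ on $W$, and $\phi'$ depends on $x$ only. We write $C_\gamma$ for constants that may depend on $\gamma$ but not on $r$, $m$ or the cutoffs.

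We claim that, for suitable $K$ and $r$ independent of $m$,

$$(u,v)=O(h^m)\text{ on }W\quad\Longrightarrow\quad(u,v)=O(h^{m+\kappa/2})\text{ on }W. \tag{14}$$

The hypothesis holds for $m=0$, so (14) proves the proposition.

Fix $r'<r$. Let $\beta$ be smooth, positive on $(-\infty,r')$ and zero elsewhere. Put

$$b=\beta(\phi)\chi_1,\qquad b_0=\chi_1^2\int_\phi^\infty\beta^2 .$$

Both have compact support in $W$. Define $f,g,e$ from $b$ as above.

**The identity.** By (6) and the commutator formula,

$$2\big(\operatorname{Im}\langle\operatorname{Op}(b_0)v,u\rangle\big)'=2\operatorname{Im}\langle\operatorname{Op}(b_0')v,u\rangle-\langle\operatorname{Op}(H_{\alpha q}b_0)u,u\rangle-\langle\operatorname{Op}(H_{1/\alpha}b_0)v,v\rangle+h^{2m+1}\mathcal O,$$

where the Hamilton fields act in $(z,\zeta)$. We have $db_0=-b^2d\phi$, apart from a term supported away from $\Lambda$. Integrating in $x$ gives $\int D\,dx=O(h)$, where

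$$D=2\phi'\operatorname{Im}\langle g,f\rangle-\langle\operatorname{Op}(H_{\alpha q}\phi)f,f\rangle-\langle\operatorname{Op}(H_{1/\alpha}\phi)g,g\rangle .$$

The symbols in $D$ are understood to be cut off outside a neighbourhood of $\operatorname{supp}b$.

**The region $I_1$.** Here $\phi'=\pm K+\phi_0'$, and the tangential derivatives of $\phi$ do not involve $K$. By Lemma 6,

$$\int_{I_1}D\ge(c_0K-C_\gamma)\int_{I_1}e-Ch .$$

Fix $K$, independent of $r$, so that $c_0K-C_\gamma\ge1$.

**The region $I_0$.** We show that

$$\int_{I_0}D\ge c\int_{I_0}e-Ch^\kappa. \tag{15}$$

If $p_0$ is not glancing, this follows from (9), since $|D|\le Ce$.

Suppose instead that $q_\iota=0$, where $\iota\in\{+,-\}$. By (M), the function $N(s,y)-n_\iota(y)$ has one sign. Its $C^2$ norm in $y$ is bounded uniformly in $s$. Taylor's formula therefore gives

$$|\nabla_y(N-n_\iota)(s,y_0)|\le C_0|(N-n_\iota)(s,y_0)|^{1/2}\le C_0|Q(s)|^{1/2}.$$

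Hence $H_q=2n_\iota(y_0)\tau_0V+O(|Q|^{1/2}+\delta)$ on $W$, where $Q=Q(x/\varepsilon)$. Now use $\tau_0<0$, $V\phi=1$, (7) and $H_{\alpha q}=\alpha H_q+qH_\alpha$. They give

$$-H_{\alpha q}\phi\ \ge\ c_0-C_\gamma(|Q|^{1/2}+\delta)\ \ge\ \tfrac12c_0-C'_\gamma(|Q|+\delta).$$

By the Gårding and Cauchy–Schwarz inequalities,

$$D\ge\tfrac14c_0\,e-C_\gamma\big((|Q|+\delta)\|f\|^2+\|g\|^2\big).$$

By (10), this implies (15) once $r$, and hence $\delta$, is small enough.

**Conclusion.** Adding the two regions gives $\int e\le Ch^\kappa$. So $(u,v)=O(h^{m+\kappa/2})$ where $b\neq0$. Since $r'<r$ was arbitrary, this covers $W$, except possibly for $W\cap\{T\le-r\}$ in the glancing case. That set misses $\Lambda$, so (14) follows. ∎

## 4. Proof of Theorem 1

If $q_+<0$, there are no incoming half-rays, and Proposition 8 applies unconditionally. Hence $F$ is a closed subset of $\Sigma$ over $\Omega$. By Lemma 5, over $\Omega$,

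$$\operatorname{WF}(U)=\overline{\bigcup F}\subset\Sigma, \tag{16}$$

where the union is over all admissible sequences.

We next describe rays by a differential inclusion. For $p\in\Sigma$ off $Y$, let $\mathcal V(p)$ consist of the Hamilton vector, normalized by $\dot t=1$. For $p$ over $Y$, let $\mathcal V(p)$ be the convex hull of the vectors

$$\dot x=-\frac{\xi}{n_\pm\tau},\qquad \dot\sigma=-\frac{\xi^2}{n_\pm\tau},\qquad(\dot z,\dot\zeta)=\frac{H_{q_\pm}}{2n_\pm\tau},$$

taken over both signs and all real $\xi$ with $\xi^2=q_\pm(p)$. These are the boundary values of the two one-sided Hamilton fields. So $\mathcal V$ is upper semicontinuous, with nonempty compact convex values.

A Lipschitz curve in $\Sigma$ has $\dot\sigma=0$ at almost every time at which it lies over $Y$. A vector in $\mathcal V(p)$ has $\dot\sigma=0$ only if $p$ is glancing and the vector is $V$. Therefore the rays are exactly the solutions in $\Sigma$ of $\dot p\in\mathcal V(p)$.

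We use two standard results on upper semicontinuous inclusions with nonempty compact convex values [AC, §1.4 and §4.2]:

* A locally uniform limit of solutions is a solution.
* (Haddad's viability theorem.) Suppose that $F$ is locally compact and that, at each $p\in F$, the set $\mathcal V(p)$ meets the contingent cone of $F$. Then each point of $F$ starts a local solution that stays in $F$.

The contingent cone consists of the limits of $(p_i-p)/\lambda_i$ with $p_i\in F$ and $\lambda_i\downarrow0$.

We check this hypothesis for $-\mathcal V$. Off $Y$ it follows from interior propagation. Let $p_0\in F$ lie over $Y$. If an incoming half-ray meets $F$, then it lies in $F$, and its tangent at $p_0$ provides the required vector.

Otherwise, Proposition 8 shows that $p_0$ is glancing and that (13) fails for all $\gamma$ and $T_0$. So there are points of $\Lambda$ with $T_i\uparrow0$ and $w_i=o(T_i)$. They lift to points of $F$ with $\sigma_i=O(|x_i|)=o(T_i)$. Thus $-V$ is in the contingent cone.

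Each point of $F$ therefore starts a backward ray in $F$. By time reversal it also starts a forward ray in $F$. Along a ray, $\tau$ is constant and the spatial speed is bounded. Since $F$ is closed, the ray can be continued until its base point leaves $\Omega$.

Finally, let $p\in\operatorname{WF}(U)$. By (16), $p$ is a limit of points lying on such rays. These rays exist on a common time interval and are uniformly Lipschitz near $p$. A subsequence converges to a ray through $p$, and this ray lies in $\operatorname{WF}(U)$ by (16). Since $\Omega$ was arbitrary and $\operatorname{WF}(U)$ is closed, the ray continues in $\operatorname{WF}(U)$ to all of $J$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

### 5.1 The inclusion $\operatorname{WF}(U)\subset\mathcal F$

For small $|t|$, the solutions $u_\varepsilon$ are supported in a fixed compact set disjoint from $Y$, where the coefficients converge in $C^\infty$. Convolution with $\psi_\varepsilon$ is a bounded family of pseudodifferential operators of order zero.

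The geometric optics parametrix for the Cauchy problem depends continuously on the coefficients. It shows that, at $t=0$, the set $\operatorname{WF}(U)$ lies over $\operatorname{WF}(u_1)$. Now apply Theorem 1.

### 5.2 The inclusion $\operatorname{WF}(u_{\rm cl})\subset\operatorname{WF}(U)$

Let $\theta$ be a test function supported in a fixed compact subset of $(0,T)\times\mathbb R^d$. We claim that, for some $\lambda>0$ and some $l$,

$$|\langle u_\varepsilon-u_{\rm cl},\theta\rangle|\le C\varepsilon^\lambda\|\theta\|_{H^l}. \tag{17}$$

For $\varepsilon\ge0$, let $w_\varepsilon$ be the finite-energy solution of $P_\varepsilon w_\varepsilon=\theta$ that vanishes for $t\ge T$. Here $\varepsilon=0$ means the unregularized coefficients. On $[0,T]$ these solutions have a common compact support. With bilinear pairings,

$$\langle u_\varepsilon,\theta\rangle=\langle u_1*\psi_\varepsilon,\rho_\varepsilon w_\varepsilon(0)\rangle,\qquad\langle u_{\rm cl},\theta\rangle=\langle u_1,\rho\,w_0(0)\rangle. \tag{18}$$

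Energy estimates bound $\partial_t^kw_\varepsilon$ in $L^\infty_tH^1$ by $C_k\|\theta\|_{H^k}$, uniformly in $\varepsilon$. By interior elliptic regularity, $w_\varepsilon(0)$ is then bounded in $H^k$ near $\operatorname{supp}u_1$ by $C_k\|\theta\|_{H^{k+1}}$.

Meyers' theorem [Me] gives a $p>2$, depending on $d$ and the bounds for $a$, such that $w\in H^1$ and $\operatorname{div}(a\nabla w)\in L^2$ imply $\nabla w\in L^p_{\rm loc}$, with the corresponding estimate. Together with Sobolev embedding, it bounds $\nabla w_0$, $\nabla\partial_tw_0$ and $\partial_t^2w_0$ in $L^\infty_tL^p$ by $C\|\theta\|_{H^3}$, for some $p>2$.

By (R1) and (R2), $a_\varepsilon-a$ and $\rho_\varepsilon-\rho$ are $O(\varepsilon^{1/r})$ in $L^r_{\rm loc}$. Take $1/r=1/2-1/p$, and apply the energy estimate to

$$P_\varepsilon(w_\varepsilon-w_0)=(\rho-\rho_\varepsilon)\partial_t^2w_0+\operatorname{div}\big((a_\varepsilon-a)\nabla w_0\big),$$

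integrating by parts in $X$ and $t$ in the last term. This gives

$$\|w_\varepsilon(0)-w_0(0)\|_{H^1}\le C\varepsilon^{1/r}\|\theta\|_{H^3}.$$

Interpolation yields the bound $C_k\varepsilon^{1/(2r)}\|\theta\|_{H^{l(k)}}$ for this difference in $H^k$ near $\operatorname{supp}u_1$. Also $u_1*\psi_\varepsilon-u_1=O(\varepsilon)$ in $H^{-k}$ for large $k$. So (18) implies (17).

We conclude by the strong association argument of [NPS]. If (2) holds, then (17) gives, for $\omega\in\Gamma$,

$$|\widehat{\chi u_{\rm cl}}(\omega)|\le C\varepsilon^\lambda\langle\omega\rangle^l+C_k\varepsilon^{-M}\langle\omega\rangle^{-k}.$$

Take $\varepsilon=\langle\omega\rangle^{-m}$ with $m$ large, and then take $k$ large. This proves rapid decay in $\Gamma$.

### 5.3 The inclusion $\overline{\mathcal F_1}\subset\operatorname{WF}(u_{\rm cl})$

We use the classical factorization at a non-glancing point of $\Sigma$ over $Y$ [T], applied on each side. The traces of $u_{\rm cl}$ and $a\partial_xu_{\rm cl}$ from the two sides agree. The factorization gives the following microlocal statements.

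* If a half-ray on the side $\pm$ with normal momentum $\xi$ is regular, then $a\partial_xu_{\rm cl}=Bu_{\rm cl}$ on $Y$ modulo smooth terms. Here $B$ is pseudodifferential, with principal symbol $-ia_\pm\xi$.
* If $q_-<0$, such a relation always holds with principal symbol $a_-\sqrt{-q_-}$.
* If both traces are smooth, all half-rays at the point are regular.

Two relations with different principal symbols force both traces to be smooth.

Follow the unique ray to a point of $\mathcal F_1$. It meets $Y$ finitely often, because $\sigma$ is strictly monotone near a non-glancing point. Its first leg lies in $\operatorname{WF}(u_{\rm cl})$, by the parametrix for the Cauchy problem.

Suppose that the leg arriving at some hit is singular. If there is a second incoming half-ray, it is disjoint from $\mathcal F$ by uniqueness, and so it is regular by §§5.1–5.2. If there is none, then $q_-<0$. Either way we have one relation.

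If the departing leg were regular, we would have a second relation. Its symbol differs from the first, by the Brewster condition for a partial reflection and automatically in the other cases. The arriving leg would then be regular, a contradiction. By induction the whole ray is singular. Since wave front sets are closed, Theorem 2 follows. ∎

### 5.4 Proof of Corollary 3

Here $(\tau,\eta)$ is constant along rays. A ray from the source can glide only if $x_0>0$ and $|\eta|^2=n_-\tau^2$. It may then glide for any length of time before leaving into $x>0$. These rays sweep out (4).

All other points of $\mathcal F$ lie on direct, reflected or refracted rays, and belong to $\overline{\mathcal F_1}$. By Theorem 2, it remains to show that $u_{\rm cl}$ is singular on (4).

Let $E=1_{t>0}\,u_{\rm cl}$, $D=x+x_0$ and $k_\pm=(|\eta|^2-n_\pm(\tau-i0)^2)^{1/2}$, with $\operatorname{Re}k_\pm\ge0$. Take the Fourier transform in $(t,y)$ and solve the resulting ordinary differential equation. For $x>0$ this gives

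$$\frac{\widehat E}{n_+}=\frac{e^{-k_+|x-x_0|}-e^{-k_+D}}{2k_+}+\frac{e^{-k_+D}}{k_++k_-}.$$

The function $k_+^2-k_-^2$ is the symbol of $(n_+-n_-)\partial_t^2$. So $\partial_t^2E$ is a nonzero multiple of the inverse transform of $k_-e^{-k_+D}$, plus derivatives of free fundamental solutions with poles at $(\pm x_0,0)$. The latter terms are smooth near a dense subset of (4).

The inverse transform $\mathcal K$ of $k_-$ is a Riesz distribution. It is Lorentz invariant, homogeneous of degree $-d-1$, and supported in $t\ge\sqrt{n_-}|y|$. It is not supported at the origin, because $k_-$ is not a polynomial.

Inside the cone, $\mathcal K$ is a multiple of $(t^2-n_-|y|^2)^{-(d+1)/2}$. If this multiple is nonzero, $\mathcal K$ blows up at the cone. If it is zero, $\mathcal K$ is carried by the cone. In both cases invariance shows that $\mathcal K$ is singular at every point of the cone, with conormal wave front set away from the vertex.

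Near the directions $|\eta|^2=n_-\tau^2$, the multiplier $e^{-k_+D}$ is an elliptic Fourier integral operator. It translates the wave front set along the critical rays through the normal distance $D$. This carries the cone onto the slice of (4) at the given $x$. So $E$ is singular on a dense subset of (4), and hence on all of it. ∎

## 6. Ghost echoes

### 6.1 The canonical embedding satisfies (5)

Let $\varphi\in\mathcal S$ be real and even, with integral one and vanishing higher moments. Put $\Phi(s)=\int_{Z_1<s}\varphi$. The function $\Phi-1_{s>0}$ is odd and nonzero, and all its moments vanish. By the Weierstrass approximation theorem, it is not compactly supported.

If $\Phi$ had one sign near $-\infty$, the tails would dominate the odd moments of high order, and these would not vanish. So $\Phi$ takes both signs arbitrarily far to the left. Hence there are $s_*<s_2$ with $\Phi(s_2)<0<\Phi(s_*)<1$.

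The profile $N=(c_-+(c_+-c_-)\Phi)^{-2}$ is an increasing function of $\Phi$. This gives (5).

### 6.2 Proof of Theorem 4

The idea is that (5) creates a well in the layer. At frequency $k/\varepsilon$, the well holds a wave for a time $\varepsilon e^{ck}$. This time is already macroscopic when $k$ is of order $|\log\varepsilon|$.

Below, $k$ is a large real parameter, and constants do not depend on $k$ or $\varepsilon$.

**Step 1: a quasimode.** Choose $s_1<s_*$ with $N(s_1)<\nu^2$. Consider $k^{-2}\partial_s^2+N$ on $(s_1,s_2)$ with Dirichlet conditions. Testing with a bump function of width $k^{-1/2}$ at $s_*$ shows that it has an eigenvalue

$$\mu^2/k^2=\nu^2+O(k^{-1/2}),\qquad\mu=\mu(k)>0 .$$

The normalized real eigenfunction solves $\phi''=(\mu^2-k^2N)\phi$. On fixed intervals adjacent to the endpoints, it satisfies $(\phi^2)''\ge c_1k^2\phi^2$. By the maximum principle and the equation, $\phi$ and $\phi'$ are exponentially small on the middle thirds of these intervals.

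Cutting off there, we obtain a real $\phi\in C_c^\infty(s_1,s_2)$ and a constant $c>0$ such that, in $L^2(N\,ds)$,

$$\|\phi\|=1,\qquad\|(A_\mu-k^2)\phi\|\le e^{-ck},\qquad A_\mu=N^{-1}(-\partial_s^2+\mu^2). \tag{19}$$

**Step 2: the reflection coefficient varies exponentially fast.** For $|\omega-k|\le1$ we have $n_-\omega^2<\mu^2<n_+\omega^2$. Put $\xi=\sqrt{n_+\omega^2-\mu^2}$. As $k\to\infty$, $d\xi/d\omega\to t_\nu$ uniformly, and the higher derivatives of $\xi$ stay bounded.

Let $j(s,\omega)$ be the Jost solution of $-j''+(\mu^2-\omega^2N)j=0$ with $j\sim e^{i\xi s}$ at $+\infty$. Its Volterra equation gives $j=e^{i\xi s}(1+O(s^{-\infty}))$ for $s\ge k/2$, together with derivatives in $s$ and $\omega$.

The solution that decays at $-\infty$ can be taken real. It is therefore a multiple of $\Psi=\operatorname{Re}(e^{i\theta}j)$ for a smooth real function $\theta(\omega)$. Put $S=e^{2i\theta}$.

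The Wronskian of $\Psi$ and $j$ does not vanish. So the kernel of $(-\partial_s^2+\mu^2-\omega^2N)^{-1}$ extends continuously from $\operatorname{Im}\omega>0$ to these real $\omega$. With $s_<$ and $s_>$ the smaller and larger of $s,s'$, it is

$$G_\omega(s,s')=\frac i{2\xi}\big(\bar j(s_<)+Sj(s_<)\big)j(s_>),\qquad\operatorname{Im}G_\omega(s,s')=\frac{\Psi(s)\Psi(s')}{\xi}. \tag{20}$$

By Stone's formula, the spectral measure of $\phi$ for $A_\mu^{1/2}$ has density $\frac{2\omega}{\pi\xi}\big(\int\Psi\phi N\,ds\big)^2$ on this interval. By (19), at least half of its total mass lies in $|\omega-k|\le e^{-ck}$. Hence there is an $\omega_k$ in this range with

$$\int_{s_1}^{s_2}N\,\Psi(s,\omega_k)^2\,ds\ge C^{-1}e^{ck}.$$

Differentiating the equation for $\Psi$ in $\omega$ gives

$$2\omega\int_{-\infty}^kN\Psi^2ds=\big(\partial_s\Psi\,\partial_\omega\Psi-\Psi\,\partial_s\partial_\omega\Psi\big)\big|_{s=k}\le Ck^2\big(1+|\partial_\omega\theta|\big).$$

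Therefore, for large $k$,

$$|\partial_\omega S(\omega_k)|\ge k^{-2}e^{ck}. \tag{21}$$

**Step 3: the source excites the resonance.** Put $m(\omega)=\widehat\psi(\sqrt{n_+}\,\omega,0)$. This is an even function with $m(0)=1$, and it is the Fourier transform of a compactly supported function. It cannot decay exponentially, since that function would then be analytic. So $|m(k)|\ge e^{-ck/2}$ along a sequence $k\to\infty$.

Take $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put

$$Z_k(\omega)=\beta(\omega-k)\,m(\omega)\,S(\omega).$$

This function does not depend on $\varepsilon$. Since $m'$ is bounded and $|S|=1$, (21) gives

$$\|Z_k'\|_\infty\ge e^{ck/4}\quad\text{along a sequence }k\to\infty. \tag{22}$$

**Step 4: absence of the echo contradicts (22).** Suppose that the conclusion fails for some $t_1>3t_\nu$. Off $Y$, the set $\operatorname{WF}(U)$ is characteristic by §2, so it contains no covector with $(\tau,\eta)=0$. Also, the supports of $u_\varepsilon$ are uniformly bounded for bounded $t$.

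We may therefore use compactness and integrate (2) over the normal frequency. This gives a cutoff $\chi(t)$, equal to $1$ near $t_1$, such that the Fourier transform of $\chi u_\varepsilon|_{x=2}$ satisfies (2) in a cone about $(\tau,\eta)=(-1,(\nu,0,\dots,0))$. Set

$$w(T,s)=1_{T>0}\int u_\varepsilon(\varepsilon T,\varepsilon s,y)\,e^{-i\mu y_1/\varepsilon}\,dy .$$

From now on, estimates are uniform for large $k$, $\varepsilon\le1/k$ and $|\omega-k|\le1$. The preceding bound says that

$$\int\chi(t)\,w(t/\varepsilon,2/\varepsilon)\,e^{i\omega t/\varepsilon}\,dt=O(\varepsilon^\infty). \tag{23}$$

For $T>0$, $w$ solves $(\partial_T^2+A_\mu)w=0$. Its initial data are $0$ and $g(s-1/\varepsilon)$, where $g(s)=\int\psi(s,y)e^{-i\mu y_1}dy$. Energy conservation and Sobolev embedding give $|w|\le C$.

Since $\psi$ is radial, $\widehat g(\pm\xi)=m(\omega)$. So (20) gives, as a boundary value from $\operatorname{Im}\omega>0$,

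$$\int e^{i\omega T}w(T,2/\varepsilon)\,dT=\frac{in_+}{2\xi}\,m(\omega)\big(e^{i\xi/\varepsilon}+Se^{3i\xi/\varepsilon}\big)+O(\varepsilon^\infty).$$

Solve this for $mS$. For fixed $t_*$ we obtain

$$\widehat{Z_k}(t_*/\varepsilon)=\frac1\varepsilon\int w(t/\varepsilon,2/\varepsilon)\,\Theta(t)\,dt-\int\beta(\omega-k)\,m(\omega)\,e^{-i(2\xi+\omega t_*)/\varepsilon}d\omega+O(\varepsilon^\infty),$$

where

$$\Theta(t)=\int\beta(\omega-k)\,\frac{2\xi}{in_+}\,e^{i(\omega(t-t_*)-3\xi)/\varepsilon}\,d\omega .$$

We use the two values $t_*=t_1-3t_\nu>0$ and $t_*=-4t_\nu<0$. For both, the second integral in the formula for $\widehat{Z_k}$ has a nonstationary phase and is $O(\varepsilon^\infty)$. Likewise, outside any fixed neighbourhood of $t_*+3t_\nu$, we have $\Theta(t)=O(\varepsilon^\infty\langle t\rangle^{-2})$ once $k$ is large.

For the second value of $t_*$, this neighbourhood lies in $t<0$, where $w=0$. For the first value, we may insert $\chi(t)$ into the first integral and apply (23). In both cases $\widehat{Z_k}(t_*/\varepsilon)=O(\varepsilon^\infty)$.

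Now let $\varepsilon$ range over $(0,1/k]$. We get $|\widehat{Z_k}(T)|\le C|T|^{-3}$ for $|T|\ge Ck$. Also $|\widehat{Z_k}|\le C$ everywhere. Hence

$$\|Z_k'\|_\infty\le\int|T|\,|\widehat{Z_k}(T)|\,dT\le Ck^2 .$$

This contradicts (22) and proves the first assertion.

**Step 5: singular supports.** By interior propagation, a null segment through the point just found lies in $\operatorname{sing\,supp}_{\mathcal G^\infty}U$. By Corollary 3, the singular support of $u_{\rm cl}$ in $\{t>0,\ x>0\}$ lies in three null hypersurfaces: the direct cone, the reflected cone and the head wave.

If their union contained the segment, one of them would contain a subsegment. That subsegment would be a null generator of the hypersurface. But the generators of the head wave have $|\eta/\tau|=\sqrt{n_-}\ne\nu$. The generators of the two cones with $|\eta/\tau|=\nu$ cross $x=2$, for $t>0$, only at the times $t_\nu$ and $3t_\nu$.

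So the segment contains points near which $u_{\rm cl}$ is smooth. ∎
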